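\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\arcosh}{arcosh}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\RP{\mathbb{RP}}

\begin{document}

\title{Conformal models and systoles of Dyck's surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Riemannian metric on Dyck's surface satisfies
$\sys^2\le 0.99\,\area$. Katz and Sabourau obtained the constant
$1.333$, and a recent theorem of Chodosh and Vikman yields
$1.1041\ldots$ An explicit metric shows that $0.99$ cannot be replaced
by $0.9056$. Our inequality extends to all closed surfaces of negative
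Euler characteristic, hyperelliptic or not. The proof uses model
surfaces, glued from flat triangles and spherical pieces, which are
evenly covered by noncontractible loops. Torelli's theorem and a degree
argument show that the models reach a dense set of conformal classes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The systole, $\sys$, of a closed Riemannian surface other than the
sphere is the length of its shortest noncontractible loop. A systolic
inequality bounds $\sys^2$ by a multiple of the area. The best multiple
is classical when the Euler characteristic $\chi$ is nonnegative.

\begin{theorem}[Loewner, Pu \cite{Pu}, Bavard \cite{Ba86}]
The supremum of $\sys^2/\area$ is $2/\sqrt3$ on the torus, $\pi/2$ on
$\RP^2$, and $\pi/\sqrt8$ on the Klein bottle.
\end{theorem}

All three constants exceed $1$. The next surface in line is Dyck's
surface $3\RP^2$, the only one with $\chi=-1$. Gromov \cite{Gr} proved
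that $\sys^2\le\frac43\area$ on every aspherical surface. Katz and
Sabourau \cite{KS12} lowered $\frac43$ to $1.333$ for the hyperelliptic
conformal types on $n\RP^2$, $n\ge2$. These include all conformal types
on Dyck's surface. For nonpositively curved metrics they later found the
optimal constant $0.8674\ldots$ on Dyck's surface \cite{KS15}, and showed
that $\area>1.002\,\sys^2$ whenever $\chi<0$ \cite{KS26}.

Without curvature assumptions, the strongest earlier estimate known to
us comes from a theorem of Chodosh and Vikman \cite{CV} on areas of
balls. Li \cite{Li} applied it to the systole of orientable surfaces.
Her argument, recalled in Section~\ref{other}, gives
\begin{equation}\label{ball}
\frac{\sys^2}{\area}\le\frac{2\arcosh^2(1+|\chi|)}{\pi|\chi|}
\qquad(\chi<0).
\end{equation}
The right side is $0.9890\ldots$ for $\chi=-2$, but $1.1041\ldots$ for
$\chi=-1$. A note added to \cite{KS26} says that \cite{CV} leads to
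$\area>\sys^2$ for all $\chi<0$. The estimate \eqref{ball} gives this
only for $\chi\le-2$, and we know of no earlier proof for Dyck's
surface. Our main result settles that case, with a margin.

\begin{theorem}\label{main}
Every Riemannian metric on Dyck's surface satisfies
\begin{equation}\label{bound}
\sys^2\le 0.99\,\area .
\end{equation}
Some metric on this surface satisfies $\sys^2>0.9056\,\area$.
\end{theorem}

The proof is independent of \cite{CV}. Together with \eqref{ball}, it
gives the following.

\begin{corollary}\label{cor}
The bound \eqref{bound} holds on every closed Riemannian surface of
negative Euler characteristic. In particular, it holds on $n\RP^2$ for
all $n\ge3$, with no hyperellipticity assumption.
\end{corollary}

We do not determine the optimal constant for Dyck's surface.
Theorem~\ref{main} places it in $[0.9056,\,0.99]$, whereas \cite{KS15}
and \eqref{ball} place it in $[0.8674,\,1.1042]$.

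The proof is by the length--area method. Measures on families of loops
are used as in Bavard \cite{Ba92} and in the dual program of Headrick
and Zwiebach \cite{HZ}. Regions covered by three bands of geodesics were
introduced by Calabi \cite{Ca}. Our spherical pieces, and the measures on
them, come from the work of Pu, Blatter \cite{Bl} and Bavard on the
projective plane and the M\"obius band. We assemble such pieces into
surfaces carrying seven families of loops. We never compute the
conformal type of one of these surfaces. A topological argument shows
instead that essentially every type occurs.

Section~\ref{conf} collects the conformal facts we need, and
Section~\ref{models} builds the model surfaces. The bound \eqref{bound}
is proved in Section~\ref{proof}, and the example is given in
Section~\ref{example}. Section~\ref{other} deals with $\chi\le-2$.

\section{Conformal preliminaries}\label{conf}

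Let $v_1,v_2,v_3\in\R^2$ be unit vectors with sum zero, spanning the
lattice $\Lambda$. We view Dyck's surface $X$ as the torus $\R^2/\Lambda$
with a disk around the origin replaced by a M\"obius band $M$. Collapsing
$M$ identifies $H^1(X;\Z)$ with $H^1(\R^2/\Lambda;\Z)$. Let $\xi_i$ be a
primitive class vanishing on $v_i$, with signs chosen so that
$\xi_1+\xi_2+\xi_3=0$. Throughout, $\{i,j,k\}=\{1,2,3\}$.

A \emph{piecewise metric} is obtained by gluing finitely many Riemannian
polygons along their sides by bi-Lipschitz homeomorphisms, which need
not be isometries. It defines a conformal structure, by the measurable
Riemann mapping theorem. A measure $\mu$ on a family of curves has
\emph{density} $\rho$ if
\[
\int\Big(\int_\gamma f\,ds\Big)d\mu(\gamma)=\int f\rho\,dA
\qquad\text{for all Borel } f\ge0.
\]
Almost all the curves we use are piecewise smooth and meet the sides of
the polygons in finitely many points.

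\begin{lemma}\label{LA}
Suppose that a piecewise metric $g_0$ carries a measure of mass $m$ and
density $2$ on noncontractible loops. Then every Riemannian metric $g$
conformal to $g_0$ satisfies
\[
\frac{\sys(g)^2}{\area(g)}\le\frac{4\area(g_0)}{m^2}.
\]
\end{lemma}

\begin{proof}
Write $g=f^2g_0$ in the interior of each polygon. Integrating the
$g$-lengths of the loops gives
$m\sys(g)\le2\int f\,dA_0\le2\sqrt{\area(g_0)\area(g)}$.
\end{proof}

For $\xi\in H^1(X;\R)$, let $G(\xi,\xi)=\|\xi\|^2$ be the infimum of the
energy $\int|\omega|^2$ over the closed forms $\omega\in\xi$ that are
locally differentials of Lipschitz functions. This is the energy of the
harmonic representative, so the \emph{Dirichlet form} $G$ depends only on
the conformal structure. Its Selling parameters (see \cite{CS}) are
$p_k=-G(\xi_i,\xi_j)$. In the basis $\xi_1,\xi_2$ we have
\[
\|\xi_i\|^2=p_j+p_k,\qquad \det G=p_1p_2+p_2p_3+p_3p_1 .
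\]

\begin{proposition}\label{torelli}
Every conformal structure on $X$ has $\det G>1$. Two structures with the
same form $G$ are conformally equivalent.
\end{proposition}

\begin{proof}
The harmonic forms $\omega_1\in\xi_1$ and $\omega_2\in\xi_2$ define a
map $X\to\R^2/\Z^2$ homotopic to the collapse of $M$. It has degree one
modulo $2$, so it is onto. For a $G$-orthonormal pair of harmonic forms
$\alpha,\beta$ we get
\[
1\le\int|\omega_1\wedge\omega_2|
=\sqrt{\det G}\int|\alpha\wedge\beta|\le\sqrt{\det G}.
\]
Equality in the last step would make $\alpha,\beta$ pointwise orthogonal
and of equal length. Then $\alpha\wedge\beta$ would orient $X$ away from
the finitely many zeros of $\alpha$, which is impossible.

Let $\tilde X$ be the orientable double cover, of genus two, with deck
transformation $\tau$. The eigenspaces $H^\pm$ of $\tau$ in
$H^1(\tilde X;\R)$ are Lagrangian, and the Hodge star exchanges them.
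For $\xi,\eta\in H^+=H^1(X;\R)$ we have
$\int\xi\wedge*\eta=2G(\xi,\eta)$. Hence $G$ determines the Hodge star
on $H^1(\tilde X;\R)$. By Torelli's theorem \cite[Theorem~12.1]{Mi}, an
isomorphism of polarized Jacobians is induced, up to sign, by an
isomorphism of the curves. Two structures with the same $G$ are thus
related by a biholomorphism $h$ of $\tilde X$ acting as $\pm1$ on
cohomology. The automorphism $h\tau h^{-1}\tau$ is holomorphic and acts
trivially on cohomology, so it is the identity. Therefore $h$ descends
to $X$.
\end{proof}

\begin{lemma}\label{reduce}
It suffices to prove \eqref{bound} for metrics with $0<p_1,p_2\le p_3$.
\end{lemma}

\begin{proof}
Every automorphism of $H^1(X;\Z)$ is induced by a homeomorphism of the
torus preserving the disk, and this extends over $M$. By Selling
reduction we may therefore assume that all $p_i\ge0$, and we may permute
them. At most one of them vanishes, say $p_k$. Let $\omega_i,\omega_j$ be
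the harmonic forms in $\xi_i,\xi_j$. If the metric varies in the
direction of a trace-free tensor $h$, the derivative of $p_k$ is
$\int h(\omega_i^\sharp,\omega_j^\sharp)$. This is nonzero when $h$ is
the trace-free part of the symmetric product $\omega_i\omega_j$. A small
perturbation thus makes all $p_i$ positive, and $\sys^2/\area$ is
continuous in the metric.
\end{proof}

\section{Construction of the model surfaces}\label{models}

A \emph{weight} is a vector $w=(x,y,z)\in\R\times\R^3\times\R^3$ with
nonnegative entries. Put
\[
Y=\sum y_i,\qquad Z=\sum z_i,\qquad W=YZ-y\cdot z,\qquad m=x+Y+Z,
\]
and define the quadratic forms
\begin{align*}
Q_0&=\Big(\frac{3\pi}8-\frac2\pi\Big)x^2+\frac\pi4xY+\frac\pi8|y|^2,\\
Q_1&=Q_0+\frac{\sqrt3}{32}\big(3|y|^2+9W+6Z^2+|z|^2\big)+\frac W4,\\
Q_2&=Q_0+W+\frac{Z^2-|z|^2}2 .
\end{align*}

\begin{proposition}\label{model}
For every weight $w$ with positive entries there is a piecewise metric
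$g_w$ on $X$ which carries a measure of mass $m$ and density $2$ on
noncontractible loops, and satisfies $\area(g_w)\le\min(Q_1,Q_2)$.
\end{proposition}

We first describe the pieces. Given positive $\nu=(\nu_1,\nu_2,\nu_3)$,
there is a unique acute Euclidean triangle $\Delta(\nu)$ whose angles
$A_i$ and circumradius $R$ satisfy $\nu_i=4R\cos A_i$. Indeed, $R$ is the
unique solution of $\sum\arccos(\nu_i/4R)=\pi$. The triangle extends
continuously to $\nu\ge0$. If $\nu_k=0$, it is a right triangle with legs
$\nu_i/2$ and $\nu_j/2$, and it is a segment if two entries vanish. We
say that the vertex $A_i$ has weight $\nu_i$. Give the segments parallel
to the side opposite $A_i$ the uniform measure of mass $\nu_i/2$.

\begin{lemma}\label{triangle}
The densities of these three families are at most $1$ and add up to $2$.
With $e=\nu_1\nu_2+\nu_2\nu_3+\nu_3\nu_1$, we have
\[
\area\Delta(\nu)\le\frac{\sqrt3}{64}\big(|\nu|^2+3e\big),
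\qquad \area\Delta(\nu)\le\frac e8 .
\]
\end{lemma}

\begin{proof}
The height from $A_i$ is $2R\sin A_j\sin A_k$. So the $i$th density is
$1-\cot A_j\cot A_k$, and these add up to $2$.

Let $r$ be the inradius and $\sigma$ the semiperimeter. Standard
identities give $\sum\nu_i=4(R+r)$ and $e=4(\sigma^2+r^2-4R^2)$. We use
Gerretsen's inequality $\sigma^2\ge16Rr-5r^2$ and the inequality
$\sigma\le\frac{3\sqrt3}2R$; see \cite{Bo}. They give
\[
|\nu|^2+3e=\Big(\sum\nu_i\Big)^2+e\ge96Rr,\qquad
\area\Delta(\nu)=r\sigma\le\frac{3\sqrt3}2Rr,
\]
which is the first bound. The circumcenter is at distances $\nu_i/4$ from
the sides. Computing the area of the medial triangle, we get
$\area\Delta(\nu)=\frac18\sum\nu_i\nu_j\sin A_k\le e/8$.
\end{proof}

The other pieces are quadrilaterals. Their top and bottom sides carry a
parameter $t\in[0,1]$ running from left to right. Their left and right
sides carry one running from top to bottom.

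\begin{lemma}\label{sphere}
For real numbers $x,y>0$ there are spherical quadrilaterals $B(x,y)$ and
$B'(x,y)$ with the following properties.
\begin{enumerate}
\item Each carries a horizontal family of arcs of mass $x$ and a vertical
family of mass $y$, with total density $2$. The endpoints are uniformly
distributed in $t$.
\item Vertical arcs join the top point $t$ to the bottom point $1-t$.
Horizontal arcs join the left point $t$ to the right point $t$ in $B$,
and to the right point $1-t$ in $B'$.
\item The left--right and top--bottom reflections are isometries.
\item $\area B'=\frac\pi8(x+y)^2$ and
$\area B\le\frac\pi8(x+y)^2-\frac1\pi x^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B'$ be a hemisphere of radius $R=(x+y)/4$. Cut its boundary into
four arcs of lengths proportional to $x,y,x,y$. The Liouville measure on
half great circles, normalized to have density $2$, has mass $4R$. This
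proves the claims for $B'$.

The function $4\tan b-2b$ increases from $0$ to $\infty$ on $(0,\pi/2)$.
So there are unique $R$ and $b$ with
\[
x=\pi R\cos b,\qquad y=R(4\sin b-2b\cos b).
\]
Let $B$ be the part of the sphere of radius $R$ with longitude
$l\in[0,\pi]$ and latitude $\phi\in[-b,b]$. Its area is $2\pi R^2\sin b$.
We call the two bounding meridians its top and bottom sides. The
horizontal arcs are the meridians, with the uniform measure of mass $x$.
Their density is $c/\cos\phi$, where $c=\cos b$.

Let $\theta\in(-\pi/2,\pi/2)$ be the angle of a direction with the
parallel. The function $n=\cos\phi\cos\theta$ is constant along
geodesics. The vertical arcs are the half great circles with $n>c$; they
stay in $B$. We give them the Liouville measure multiplied by
\[
f(n)=\frac{2n^2-c^2}{\pi n\sqrt{n^2-c^2}} .
\]
Put $a^2=\cos^2\phi-c^2$ and $\cos\phi\sin\theta=a\sin\psi$, with
$|\psi|<\pi/2$. Then
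\[
n^2=\cos^2\phi-a^2\sin^2\psi,\qquad
f\,d\theta=\frac1\pi\Big(2-\frac{c^2}{n^2}\Big)d\psi .
\]
So the vertical family has density $\int f\,d\theta=2-c/\cos\phi$.
Integrating this over $B$ and dividing by the length $\pi R$ of the arcs
shows that its mass is $y$. Its endpoints have density
$h(\phi)=\int f\cos\theta\,d\theta$ per unit length of the top and
bottom sides. We define $t$ on these sides by $y\,dt=Rh\,d\phi$. The
function $h$ is even and is continuous in $(\phi,c)$. Since
$\cos\theta\ge\cos\psi$, it satisfies
\begin{equation}\label{h}
2/\pi\le h\le2 .
\end{equation}

It remains to bound the area. Put $b=\pi/2-\beta$ and $u=1-\cos\beta$.
The claimed bound reads $(2\cos\beta+\beta\sin\beta)^2\ge4-2u^2$. The
function $2\cos\beta+\beta\sin\beta-2+u^2/2$ vanishes at $0$ and has
derivative $(\beta-\sin\beta)\cos\beta\ge0$. Finally,
$(2-u^2/2)^2\ge4-2u^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{model}]
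Divide $\R^2/\Lambda$ into $32$ equilateral triangles with vertices in
$\frac14\Lambda$. The edges parallel to $v_i$ cut the torus into four
annuli. The two that touch the origin form a band $E_i$, and the other
two form a band $F_i$. In each triangle, give the vertex opposite the
side parallel to $v_i$ the weight $y_i$ if the triangle lies in $E_i$,
and $z_i$ if it lies in $F_i$. We obtain:
\begin{itemize}
\item six triangles with weights $y_1,y_2,y_3$, forming a hexagon around
the origin;
\item for each $k$, two with weights $y_i,y_j,z_k$, each having the side
opposite $z_k$ on that hexagon;
\item for each $i$, six with weights $y_i,z_j,z_k$;
\item two with weights $z_1,z_2,z_3$.
\end{itemize}
Remove the hexagon. Cut each of its six neighbors along the median that
ends on the hexagon, and give the foot of this median the weight $0$. The
two halves have weights $(y_i,0,z_k)$ and $(0,y_j,z_k)$. From now on
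$E_i$ includes only those halves that carry the weight $y_i$. Replace
every triangle by the corresponding $\Delta(\nu)$, and glue affinely.
This gives a one-holed torus $T$.

The segments of Lemma~\ref{triangle} match across the sides, together
with their measures. In $F_i$ they form closed loops in the class $v_i$,
of total mass $z_i$. The feet of the medians divide $\partial T$ into six
sides, labeled $1,2,3,1,2,3$ in cyclic order. Parametrize each side by
$t\in[0,1]$ in this direction, affinely on each half, with $t=\frac12$ at
the middle vertex. The segments in $E_i$ form arcs of total mass $y_i$.
They join the point $t$ of one side labeled $i$ to the point $1-t$ of the
opposite side.

Now place $B_1=B(x,y_1)$, $B_2=B(x,y_2)$ and $B_3=B'(x,y_3)$ in a row,
gluing by $t\mapsto t$. Glue the right side of $B_3$ to the left side of
$B_1$ by $t\mapsto1-t$. The result is a M\"obius band $M$, bounded by the
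three tops followed by the three bottoms. Attach these to the six sides
of $\partial T$ by $t\mapsto t$. By \eqref{h}, we obtain a piecewise
metric $g_w$ on $X$.

Each vertical arc of $B_i$ closes up with the arc of $E_i$ having the
same endpoints, giving a loop in the class $v_i$. The horizontal arcs of
$B_1,B_2,B_3$ with matching endpoints form closed loops homotopic to the
core of $M$. All these loops are noncontractible. With the loops of the
$F_i$, they have total mass $m$ and density $2$.

Lemma~\ref{sphere} gives $\area M\le Q_0$. The twelve halves have total
area $W/4$. Summing either bound of Lemma~\ref{triangle} over the twenty
other triangles gives $\area(g_w)\le Q_1$ and $\area(g_w)\le Q_2$.
\end{proof}

We also need to let some entries of $w$ tend to zero. Use barycentric
coordinates on the triangles and the coordinates $(l,t)$ on $B$. On $B'$,
use the angular distance from the pole and the parameter $t$ of the
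boundary point on the same ray. In these coordinates the gluing does not
depend on $w$. The metric $g_w$ extends to all weights as a bounded field
of semidefinite forms, and scaling $w$ only rescales it. As
$w\to w^\circ$,
\begin{equation}\label{conv}
g_w\to g_{w^\circ}\ \text{boundedly almost everywhere},\qquad
g_{w^\circ}\le Cg_w
\end{equation}
for some constant $C$. This is immediate for the triangles and for $B'$.
For $B$ it follows from $g_w=R^2\cos^2\!\phi\,dl^2+y^2h^{-2}dt^2$ and
\eqref{h}. When $b\to\pi/2$, note that \eqref{h} bounds $\cos\phi$ below
by a constant times $\min(t,1-t)$.

\begin{lemma}\label{energy}
Let $\omega$ be a measurable $1$-form with $\omega^2\le C'g_{w^\circ}$.
As positive weights $w$ tend to $w^\circ$, the $g_w$-energy of $\omega$
tends to its $g_{w^\circ}$-energy on the set where $g_{w^\circ}$ is
nondegenerate.
\end{lemma}

\begin{proof}
By \eqref{conv}, the $g_w$-norm of $\omega$ stays bounded. The area
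element tends to zero where $g_{w^\circ}$ is degenerate. Apply dominated
convergence.
\end{proof}

\section{Passing below the constant $1$}\label{proof}

In this section we prove \eqref{bound}. We choose a three-parameter
family of weights for which Lemma~\ref{LA} gives the constant $0.99$.
Then we show that this family reaches all the conformal classes of
Lemma~\ref{reduce}.

Let $S=\{z\ge0: Z=1\}$ be the standard triangle. For $z\in S$ and $s\ge0$
put
\begin{equation}\label{y}
y_i=sz_i\quad(s\le2),\qquad y_i=2z_i+(s-2)z_i(1-z_i)\quad(s\ge2).
\end{equation}

\begin{lemma}\label{family}
There is a continuous function $x(z,s)\ge0$ on $S\times[0,\infty)$ such
that
\begin{enumerate}
\item $x>0$ when $z$ is in the interior of $S$;
\item $x=0$ when $z_3=0$ and $s\ge0.4$;
\item $x\to0$ uniformly as $s\to\infty$;
\item $4\min(Q_1,Q_2)<0.99\,m^2$ for the weight $(x,y,z)$.
\end{enumerate}
\end{lemma}

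\begin{proof}
Put $D_a=0.2475\,m^2-Q_a$ for $a=1,2$, and
$\kappa=|z|^2\in[\frac13,1]$. We start with $x_0=0.4\max(2-s,0)$.

For $s\le2$ we have $Y=s$, $|y|^2=\kappa s^2$ and $W=(1-\kappa)s$. So
$D_1$ and $D_2$ are affine in $\kappa$. With $x=x_0$, and with
coefficients rounded down,
\begin{align*}
D_1&\ge0.131s^2-0.239s+0.112 &&(\kappa=1/3),\\
D_1&\ge0.039s^2-0.116s+0.103 &&(\kappa=1/2),\\
D_2&\ge0.120s^2-0.248s+0.205 &&(\kappa=1/2),\\
D_2&\ge-0.077s^2+0.252s+0.455 &&(\kappa=1).
\end{align*}
The first three polynomials have negative discriminant, and the last is
positive on $[0,2]$. So $D_1>0$ for $\kappa\le\frac12$, and $D_2>0$ for
$\kappa\ge\frac12$.

With $x=0$ and $s\le2$ we have instead
\begin{equation}\label{xzero}
D_2=0.2475(1+s)^2-\tfrac\pi8\kappa s^2-(1-\kappa)(s+\tfrac12).
\end{equation}
For $\kappa=1$ this is positive on $[0,2]$. For $\kappa=\frac12$ it is at
least $0.051s^2-0.005s-0.0025$, which is positive for $s\ge0.4$. For
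$\kappa=\frac13$ and $s=2$ it exceeds $0.037$.

For $s\ge2$ and $x=0$, put $\zeta_i=z_i(1-z_i)$ and
$\sigma=\sum\zeta_i$. Then $D_2$ equals its value at $s=2$, which is
positive by the above, plus
\[
(s-2)\big(0.485\,\sigma-(\tfrac\pi2-1)\,z\cdot\zeta\big)
+(s-2)^2\big(0.2475\,\sigma^2-\tfrac\pi8|\zeta|^2\big).
\]
Since $\sigma/2=z_1z_2+z_2z_3+z_3z_1$, we have $\zeta_i\le\sigma/2$.
Hence $z\cdot\zeta\le\sigma/2$ and $|\zeta|^2\le\sigma^2/2$, and both
terms are nonnegative. Thus $x_0$ satisfies (3) and (4).

On the compact set $K=\{z_3=0,\ 0.4\le s\le2\}$ we have
$\kappa\ge\frac12$. So $D_2>0$ on a neighborhood of $K$, both for $x=x_0$
and, by \eqref{xzero}, for $x=0$. As $D_2$ is concave in $x$, it is
positive there for all intermediate values. Multiply $x_0$ by a cutoff
function which vanishes on $K$ and equals $1$ outside this neighborhood.
This achieves (2). Finally add $\eta(s)z_1z_2z_3$, where $\eta$ is
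continuous, positive, tends to zero, and is small enough to preserve (4).
\end{proof}

Next we describe the Dirichlet form $G_w$ of $g_w$ when the model
degenerates. Write $P=p_1+p_2+p_3=\frac12\sum\|\xi_i\|^2$ and $q=p/P$.

\begin{lemma}\label{limits}
The form $G_w$ depends continuously on positive weights. Let positive
weights $w$ tend to $w^\circ=(x^\circ,y^\circ,z^\circ)$.
\begin{enumerate}
\item[(a)] Suppose that $y_k^\circ=z_k^\circ=0$ and that the other
entries of $y^\circ,z^\circ$ are positive. Then $G_w$ tends to a positive
definite form $G^\circ$. If $k\ne3$ or $x^\circ=0$, then $p^\circ_k=0$.
If $k=3$, $y^\circ=sz^\circ$ with $s\le0.4$, and
$z_i^\circ\ge z_j^\circ$, then $p_3^\circ<p_i^\circ$.
\item[(b)] If $z_i^\circ>0$ and
$y_j^\circ=y_k^\circ=z_j^\circ=z_k^\circ=0$, then $\|\xi_i\|\to0$ and $q$
tends to the $i$th vertex of $S$.
\item[(c)] If $y^\circ=0$ and at least two entries of $z^\circ$ are
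positive, then $\limsup\det G_w\le1$.
\item[(d)] If $y_i^\circ>0$ and $x^\circ=z_j^\circ=z_k^\circ=0$, then
$P\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We omit the superscript on the entries of $w^\circ$. Collapse the
curves of zero $g_{w^\circ}$-length. The surviving triangles are right
triangles, glued isometrically. They form a flat rectangular torus with
sides $y_i+z_i$ and $y_j+z_j$, with a $y_i\times y_j$ rectangle removed.
The pieces $B_i$ and $B_j$ survive. Their left and right sides shrink to
points if $x=0$. The piece $B_k$ collapses to a segment or a point,
unless $k=3$ and $x>0$, when it stays a hemisphere. In all cases the
quotient $X^\circ$ is a Dyck's surface with a piecewise metric, and
$X\to X^\circ$ is a homotopy equivalence.

Pull back test forms from the orientable double cover of $X^\circ$, and
apply Lemma~\ref{energy}. This shows that the Dirichlet forms on
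$H^1(\tilde X;\R)$ stay bounded, and that each of their limits is at most
the Dirichlet form of $\tilde X^\circ$. All these forms have determinant
$1$ in a symplectic basis. So they converge, and $G_w$ tends to the
Dirichlet form $G^\circ$ of $X^\circ$. The same argument proves
continuity at positive weights.

Suppose that $B_k$ has collapsed. The reflection of the rectangular torus
in the axis of $E_i$ extends to an isometry of $X^\circ$. It acts on
$B_i$ by the left--right reflection, and on $B_j$ by the product of the
two reflections. It reverses $\xi_i$ and fixes $\xi_j$. Hence
$p_k^\circ=0$.

Now let $k=3$ and $y=sz$. The band $F_i$ is a flat annulus of width $z_i$
and length $(1+s)z_j$. Its transverse coordinate gives
$\|\xi_i\|^2\le(1+s)z_j/z_i\le1+s$. The class $\xi_3$ has period $\pm1$
on the loops of $F_1$ and $F_2$, which meet orthogonally. Applying the
Cauchy--Schwarz inequality along these loops gives
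\[
\|\xi_3\|^2\ge\frac1{1+s}\Big(\frac{z_1}{z_2}+\frac{z_2}{z_1}\Big)
\ge\frac2{1+s}.
\]
Since $(1+s)^2<2$, we get $\|\xi_i\|<\|\xi_3\|$, that is,
$p_3^\circ<p_i^\circ$.

(b) The transverse measure of the loops in $F_i$, divided by $z_i$, is a
closed form in the class $\pm\xi_i$. It has norm at most $1/z_i$ and is
supported in $F_i$, whose area tends to zero. So $\|\xi_i\|\to0$. Since
$\det G_w>1$, both $\|\xi_j\|$ and $\|\xi_k\|$ tend to infinity. Hence
$|p_j|\le\|\xi_i\|\,\|\xi_k\|=o(P)$, and likewise $p_k=o(P)$.

(c) Here $\partial T$ has zero $g_{w^\circ}$-length. Collapse $M$ to a
point and the degenerate triangles to segments. The quotient is a torus
with a piecewise metric, so its Dirichlet form has determinant $1$. Pull
back test forms and apply Lemma~\ref{energy}.

(d) The piece $B_i$ tends to a hemisphere, and its left and right sides
shrink to two antipodal boundary points. The band $E_i$ collapses along
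its arcs, and this identifies antipodal points of the top and bottom
sides. So the M\"obius band $E_i\cup B_i$ maps onto a round $\RP^2$, with
its boundary going to one point $o$. Send the rest of $X$ to $o$ as well.

Given $\varepsilon>0$, take a Lipschitz function on $\RP^2$ of energy
less than $\varepsilon$, equal to $0$ near $o$ and to $1$ outside a small
disk around $o$. By Lemma~\ref{energy}, its pullback $u$ eventually has
$g_w$-energy less than $\varepsilon$. The form $du$ is supported in the
annulus obtained by removing the core of $E_i\cup B_i$. The boundary of
that band is homologous to $2v_i$. So $|\int\omega\wedge du|=2$ over this
annulus for every closed $\omega\in\xi_j$, and
$\|\xi_j\|^2\ge4/\varepsilon$.
\end{proof}

For $z$ in the interior of $S$ and $s>0$, the weight given by \eqref{y}
and Lemma~\ref{family} is positive. We regard $p$, $P$ and $q$ as
continuous functions of $(z,s)$.

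\begin{proposition}\label{onto}
Let $p^*$ satisfy $0<p_1^*,p_2^*\le p_3^*$ and
$p_1^*p_2^*+p_2^*p_3^*+p_3^*p_1^*>1$. Then $p(z,s)=p^*$ for some interior
point $z\in S$ and some $s>0$.
\end{proposition}

\begin{proof}
Define $P^*$ and $q^*$ from $p^*$ as above. We make three choices, passing
to subsequences freely.

\emph{Step 1. For large $s_1$, we have $P(z,s_1)>P^*$ for all interior
$z$.} Otherwise take a sequence of counterexamples with $s\to\infty$.
Rescale the weights to have $m=1$, and let $w^\circ$ be their limit. Then
$x^\circ=0$. If $z^\circ=0$, some $y_i^\circ$ is positive. If
$z^\circ\ne0$, the masses were bounded before rescaling. By \eqref{y},
$z$ then tends to a vertex of $S$, say the $i$th, and
$y_i^\circ\ge2z_i^\circ>0$. In both cases Lemma~\ref{limits}(d) gives a
contradiction.

\emph{Step 2. For small $s_0>0$, the equality $q(z,s_0)=q^*$ implies
$P(z,s_0)<P^*$.} Otherwise there is a sequence with $s\to0$ and
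$p=\lambda p^*$, where $\lambda\ge1$. If $z$ tends to a vertex, this
contradicts Lemma~\ref{limits}(b). If not, it contradicts
Lemma~\ref{limits}(c).

\emph{Step 3. Let $S_\delta=\{z\in S:\min z_i\ge\delta\}$. For small
$\delta>0$ and all $(z,s)\in\partial S_\delta\times[s_0,s_1]$, the segment
from $z$ to $q(z,s)$ misses $q^*$.} Otherwise there is a sequence of
counterexamples with $z\to z^\circ\in\partial S$ and $s\to s^\circ$. If
$z^\circ$ is a vertex, the segments shrink to $z^\circ\ne q^*$ by
Lemma~\ref{limits}(b), which is absurd. So exactly one entry $z_k^\circ$
vanishes. By Lemma~\ref{limits}(a), $q$ has a limit $q^\circ$, and $q^*$
lies on the segment from $z^\circ$ to $q^\circ$.

If $k\ne3$, or if $s^\circ\ge0.4$, then $q_k^\circ=0$ by
Lemmas~\ref{family}(2) and~\ref{limits}(a). This forces $q_k^*=0$, a
contradiction. If $k=3$ and $s^\circ<0.4$, choose $i$ with
$z_i^\circ\ge z_j^\circ$. Then $z_3^\circ<z_i^\circ$ and
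$q_3^\circ<q_i^\circ$. This forces $q_3^*<q_i^*$, again a contradiction.

Take $\delta$ so small that $q^*$ is also interior to $S_\delta$.
Consider the map $(q-q^*,P-P^*)$ from the $3$-ball
$S_\delta\times[s_0,s_1]$ to $\R^2\times\R$. Deform its second component
linearly to $s-(s_0+s_1)/2$. Then deform its first component linearly to
$z-q^*$. By Steps 1--3, no zero appears on the boundary during either
deformation. The final map has degree one. So the original map has a
zero.
\end{proof}

\begin{proof}[Proof of the bound \eqref{bound}]
Let $g$ be a metric as in Lemma~\ref{reduce}. By
Propositions~\ref{torelli} and~\ref{onto}, it is conformally equivalent to
$g_w$ for a positive weight $w$ of the family in Lemma~\ref{family}.
Lemma~\ref{LA} and Proposition~\ref{model} give
\[
\frac{\sys(g)^2}{\area(g)}\le\frac{4\min(Q_1,Q_2)}{m^2}<0.99 .\qedhere
\]
\end{proof}

\section{A metric with a large systole}\label{example}

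The following proposition completes the proof of Theorem~\ref{main}. The
surface in it resembles that of \cite{KS15}, with a spherical M\"obius
band in place of a flat one.

\begin{proposition}
There is a smooth metric on $X$ with $\sys^2>0.9056\,\area$.
\end{proposition}

\begin{proof}
Let $b=0.69597\ldots$ solve $\pi\cos b=2\sqrt3\,b$, and put $r=b/\pi$.
Consider the norm $N(u)=\max_i|u\cdot v_i|\le|u|$ on $\R^2$. For nonzero
$u\in\Lambda$, the numbers $u\cdot v_i$ lie in $\frac12\Z$ and their
squares add up to at least $\frac32$. Hence $N(u)\ge1$.

Remove from the flat torus $\R^2/\Lambda$ the regular hexagon $\{N<r\}$.
Its perimeter is $4\sqrt3\,r=2\cos b$. Let $M$ be the antipodal quotient
of the zone $|\phi|\le b$ on the sphere of radius $1/\pi$. Its boundary
also has length $2\cos b$, so we can glue it in isometrically. The
resulting surface has area
\[
\frac{\sqrt3}2-2\sqrt3\,r^2+\frac2\pi\sin b=1.10417\ldots<\frac1{0.9056}.
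\]
We claim that its systole is at least $1$.

An arc in $M$ joining two points $u,u'$ of the hexagon has length at
least $N(u-u')$. Indeed, lift it to the zone. If the lift joins the two
boundary circles, its length is at least $2r\ge N(u-u')$. Otherwise,
projecting it along meridians to the boundary does not increase its
length, which is therefore at least $|u-u'|$.

Consider the $\Lambda$-cover, a plane with a copy of $M$ in place of each
translate of the hexagon. By the above, a loop of length less than $1$
lifts to a closed loop $\gamma$ in this cover. If $\gamma$ meets a copy
of $M$, it stays within distance $\frac12$ of that copy. If not, $\gamma$
is a plane curve of diameter less than $\frac12$. Then either its convex
hull misses all the hexagons, and $\gamma$ is contractible, or $\gamma$
again stays within $\frac12$ of one copy of $M$.

Distinct hexagons are at distance at least $1-2r>\frac12$. So the nearest
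point projection deforms $\gamma$ into that copy of $M$ without
increasing its length. In $M$, a loop representing an odd multiple of the
core is noncontractible in the round $\RP^2$, and has length at least
$1$. A nonzero even multiple has length at least $2\cos b>1$. Hence
$\gamma$ is contractible, proving the claim. Smoothing the metric changes
the area and the systole by arbitrarily small amounts.
\end{proof}

\section{Surfaces of lower Euler characteristic}\label{other}

For $\chi\le-2$ we rely on the following result, in the form quoted in
\cite{Li}.

\begin{theorem}[Chodosh--Vikman {\cite[Theorem~4]{CV}}]
Let $\Sigma$ be a closed oriented Riemannian surface with $\chi<0$ and
area $2\pi|\chi|$. For every $r>0$, its universal cover contains a ball
of radius $r$ and area at least $2\pi(\cosh r-1)$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor}]
The case $\chi=-1$ is Theorem~\ref{main}. For the others we follow
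\cite{Li}. Scale the surface to have area $2\pi|\chi|$. Apply the theorem
above to the surface itself, or to its orientable double cover, which has
the same universal cover. A ball of radius less than $\sys/2$ in the
universal cover projects injectively to the surface. Hence
$\cosh(\sys/2)-1\le|\chi|$, which is \eqref{ball}. The function
$t^2/(\cosh t-1)$ is decreasing, so the right side of \eqref{ball}
decreases with $|\chi|$. At $|\chi|=2$ it equals
$\arcosh^2(3)/\pi<0.99$.
\end{proof}

\end{document}
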